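\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\RR}{{\mathbb R}}
\newcommand{\CIc}{{\mathcal C}^\infty_{\rm c}}
\newcommand{\HH}{{\mathcal H}}
\newcommand{\DD}{{\mathcal D}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\Op}{\operatorname{Op}}
\newcommand{\supp}{\operatorname{supp}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}[prop]{Lemma}
\newtheorem*{dyn}{Dynamical Hypotheses}
\numberwithin{equation}{section}

\title[Normally hyperbolic trapping: a short proof]
{A short proof of the resolvent estimates for normally hyperbolic trapped sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction and statement of results}

We give a short proof of the theorem of Wunsch and Zworski
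\cite[Theorem 1]{WZ} on pole free strips and resolvent bounds at normally
hyperbolic trapped sets. The basic example is
\[ P(z) = -h^2\Delta + V(x) - 1 - z\,, \qquad V\in\CIc(\RR^n;\RR)\,. \]
Classical trajectories which are bounded in the past form the outgoing tail
$\Gamma_+$, and those bounded in the future form the incoming tail $\Gamma_-$.
The theorem applies when the tails are smooth hypersurfaces and the flow is
hyperbolic transversally to the trapped set $K=\Gamma_+\cap\Gamma_-$, as happens
for Kerr black holes. Waves leaving a neighbourhood of $K$ are absorbed by a
potential $W\geq0$.

\begin{thm}\label{th1}
Let $P(z)$ and $W$ satisfy the assumptions of \S\S\ref{ina} and \ref{ind}.
There are $\delta_0,\nu_0,C>0$ such that, for small $h$, the inverse of
$P(z)-iW$ exists and is holomorphic in $\{|z|<\delta_0,\ \Im z>-\nu_0h\}$,
and satisfies there
\begin{equation}\label{eq:th1}
\|(P(z)-iW)^{-1}\|_{\HH\to\HH}\leq C\begin{cases}
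1/\Im z\,, & \Im z>0\,,\\
h^{-1}\log(1/h)\,, & \Im z=0\,,\\
h^{-2}\,, & \Im z>-\nu_0h\,.
\end{cases}
\end{equation}
\end{thm}

In \cite{WZ} the last bound is $h^{-k}$ for some $k$. It is proved there by
conjugating with the exponential of a logarithmic escape function, in an exotic
calculus with two parameters. For analytic operators the strip goes back to
G\'erard and Sj\"ostrand \cite{GS}. Nonnenmacher and Zworski \cite{NZ} allowed
rough tails of any codimension and found the optimal width. The simplest earlier
proof known to us is Dyatlov's \cite{Dy}, see also \cite[\S6.3]{DZ}. It uses the
standard calculus and gives the optimal width and the bound $o(h^{-2})$, for
orientable tails. Commutator versions of it are due to Hintz \cite{Hi} and Jia
\cite{Ji}.

Our proof rests on Heisenberg's inequality. Let $A_\pm$ quantize functions
defining $\Gamma_\pm$ near $K$; in the model $p=x\xi$ these are $A_+=hD_x$ and
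$A_-=x$. If the last bound in \eqref{eq:th1} fails for every $\nu_0$, there are
normalized quasimodes $u$ with error $o(h^2)$ and with $\Im z=o(h)$. Such
quasimodes lose almost nothing to the absorbing potential, so they concentrate on
$K$, and $A_-u=o(1)$. The flow contracts towards $\Gamma_+$, and this gives
$A_+u=\OO(h)$. But $K$ is symplectic, so
\begin{equation}\label{eq:heis}
h/C\leq|\langle[A_+,A_-]u,u\rangle|\leq2\|A_+u\|\,\|A_-u\|=o(h)\,,
\end{equation}
which is absurd.

The estimate $A_+u=\OO(h)$ is the key idea of \cite{Dy}, and we also follow that
paper in arguing by contradiction with defect measures (compare \cite{Bu1}).
Dyatlov goes on to show that the measure is Lipschitz along the Hamilton flow of
the symbol of $A_+$, and compares this with the rate at which the masses of
shrinking neighbourhoods of $K$ decay. Both steps are replaced here by
\eqref{eq:heis}. We also obtain $A_+u=\OO(h)$ by transport over one fixed time.
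This removes the need for defining functions adapted to the flow, for a separate
estimate on the damped equation solved by $A_+u$, and for orientability. The
price is that $\nu_0$ is not explicit, as it is not in \cite{WZ}.

The commutator $[A_+,A_-]$ is already used in \cite{WZ} and by Hintz and Vasy
\cite{HV}, to bound the \emph{sum} $\|A_+u\|^2+\|A_-u\|^2$ from below. In the
standard calculus this reaches $\Im z=\OO(h^2)$ \cite{HV}. What is new here, as
far as we know, is the use of the \emph{product}, for which the soft bound
$A_-u=o(1)$ is enough. The estimate on the real axis follows from the other two
by the semiclassical maximum principle \cite{TZ}, \cite[Lemma 4.7]{Bu2}, a route
also mentioned in \cite[\S5]{WZ}.

\medskip\noindent
{\bf Comments on notation.} We write $z=\lambda+iy$ and $\PP(z)=P(z)-iW$.
For vectors and operators, $\OO(\cdot)$ and $o(\cdot)$ refer to the norm of $\HH$.
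The index is omitted from sequences.

\subsection{Global assumptions on $P(z)$}\label{ina}

The setting is that of \cite[\S1.1]{WZ}. Let $X$ be a manifold with a smooth
density, let $U_1\Subset U_2\Subset X_0\Subset X$ be open, and let
$\HH=L^2(X_0)\oplus\HH_1$, where $\HH_1$ is any Hilbert space. The operators
$P(z)$ on $\HH$, $|z|<\delta_1$, have a common domain $\DD$ and satisfy
$P(z)^*=P(\bar z)$. We give $\DD$ the graph norm of $P(0)$. The family
$P(z):\DD\to\HH$ is holomorphic, and is bounded uniformly in $h$.

Over $X_0$ the domain is $H^2$ (in particular $\CIc(X_0)\subset\DD$), and
\[ (P(z)u)|_{X_0}=P_0(z)(u|_{X_0})\,. \]
Here $P_0(z)$ is a holomorphic family of semiclassical pseudodifferential
operators of order two on $X$, with principal symbols $p_z$ independent of $h$.
We put $p=p_0$ and assume that
\[ p\geq\langle\xi\rangle^2/C-C\,,\qquad
q:=-\partial_zp_z|_{z=0}>0\ \text{ on }\ p^{-1}(0)\cap T^*U_2\,. \]
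The function $W\geq0$ is smooth, vanishes on $U_1$, and equals $1$ outside $U_2$.
It acts as the identity on $\HH_1$. The set
\[ \Sigma:=\{p=0\}\cap\{W=0\} \]
is then a compact subset of $T^*U_2$.

\subsection{Dynamical assumptions}\label{ind}

Let $\Phi^t_\lambda=\exp tH_{p_\lambda}$ and $\Phi^t=\Phi_0^t$. The tail
$\Gamma_\pm$ consists of those $\rho\in T^*U_2$ for which $\Phi^t(\rho)$ does not
go to infinity as $t\to\mp\infty$. We put $K=\Gamma_+\cap\Gamma_-$. The set
$K_0=K\cap p^{-1}(0)$ is assumed to be a compact invariant subset of $T^*U_1$.

\begin{dyn}\mbox{}
\begin{enumerate}
\item $dp\neq0$ on $p^{-1}(0)$.
\item Near $K_0$, the tails $\Gamma_\pm$ are smooth hypersurfaces which meet
transversally, and $K$ is symplectic.
\item Over $K_0$ there are invariant subbundles $E^\pm$ such that
$T(\Gamma_\pm\cap p^{-1}(0))=TK_0\oplus E^\pm$ and, for some $\theta>0$,
\[ \|d\Phi^{\pm t}v\|\leq Ce^{-\theta t}\|v\|\,,\qquad v\in E^\mp\,,\ t\geq0\,. \]
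\end{enumerate}
\end{dyn}

These are the hypotheses of \cite[\S1.2]{WZ} at energy $0$, including the
symplectic condition added in the erratum. Since $0\neq H_p\in TK$ and $K$ is
symplectic, $dp|_{TK}\neq0$. It follows that $E^\mp$ is a line bundle transversal
to $\Gamma_\pm$.

For a general family the flow changes with $\lambda=\Re z$. In \cite{WZ} the
hypotheses are used uniformly for all small $\lambda$ (see the start of \S4.2 and
the end of \S2 there), although this is not listed separately. We make explicit
the only part of that uniformity which we need:
\begin{enumerate}
\item[(4)] \emph{In a fixed neighbourhood of $K_0$ there are hypersurfaces
$\Gamma_+(\lambda)$, tangent to $H_{p_\lambda}$, with local defining functions
converging in ${\mathcal C}^\infty$ to those of $\Gamma_+=\Gamma_+(0)$ as
$\lambda\to0$.}
\end{enumerate}
For $P(z)=P-z$ this is automatic, with $\Gamma_+(\lambda)=\Gamma_+$. For any
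family it is unnecessary in the region $\Re z=\OO(h)$, where the computations of
\cite{WZ} take place; see the remark ending \S\ref{ere}. As in \cite{WZ}, only a
fixed finite number of derivatives of the hypersurfaces enters the proof.

\section{Preliminaries}

\subsection{Semiclassical calculus}

We refer to \cite[Chapters 4, 5, 14]{Zw} and \cite[Appendix E]{DZ} for this
subsection. We quantize $a\in\CIc(T^*X_0)$ linearly, so that $\Op(a)$ has kernel
compactly supported in $X_0\times X_0$ and is self-adjoint for real $a$. Uniformly
for symbols in bounded subsets of $\CIc$,
\begin{equation}\label{eq:calc}
\begin{gathered}
\Op(a)\Op(b)=\Op(ab)+\OO(h)\,,\qquad \|\Op(a)\|\leq\sup\|a\|+o(1)\,,\\
\tfrac ih[\Op(a),\Op(b)]=\Op(\{a,b\})+\OO(h)\,.
\end{gathered}
\end{equation}
The first line also holds for matrix valued symbols. The product and commutator
rules remain valid when one factor is $P(z)$, $\partial_zP(z)$ or $W$, and
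$\Op(a)W=\OO(h^\infty)$ if $\supp a\subset T^*U_1$.

If $h\to0$ and $\|u\|=1$, then along a subsequence there is a \emph{defect
measure} $\mu\geq0$ on $T^*X_0$ such that, for all $a\in\CIc(T^*X_0)$,
\[ \langle\Op(a)u,u\rangle\to\int a\,d\mu\,,\qquad
\|\Op(a)u\|^2\to\int|a|^2\,d\mu\,. \]
On the left, $a$ may be replaced by symbols converging to $a$ in $\CIc$.

We also use ordinary propagation of singularities, away from trapping.

\begin{prop}\label{p:prop}
Let $Z\subset T^*U_1$ be compact and disjoint from $\Gamma_+\cap p^{-1}(0)$.
For $e$ in a bounded subset of $\CIc$ with $\supp e\subset Z$, for small
$\lambda$ and $h$, and for $|y|\leq h$,
\[ \|\Op(e)u\|\leq Ch^{-1}\|\PP(z)u\|+\OO(h^\infty)\|u\|\,,\qquad u\in\DD\,. \]
\end{prop}

Indeed, $P_0(z)-iW$ has principal symbol $p_\lambda-iW$, with $W\geq0$. Every
point of $Z$ either has $p\neq0$, or flows backwards to $\partial U_2$, where
$W=1$. So its backward trajectory reaches the elliptic set while staying over
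$X_0$. The estimate is then the combination of the elliptic and propagation
estimates \cite[Theorems E.33 and E.47]{DZ}. The condition on trajectories is
open in $\lambda$, and the constants are locally uniform in $\lambda$.

\subsection{Functions defining the tails}

The next lemma contains all that we use of normal hyperbolicity. Its symbols are
vector valued only to allow for non-orientable tails; otherwise one can take
$m=1$.

\begin{lem}\label{l:dyn}
There are $T>0$, a set $Z$ as in Proposition \ref{p:prop}, and symbols
$a_+,a_-,e\in\CIc(T^*U_1;\RR^m)$, $b\in\CIc(T^*U_1;\RR^{m\times m})$, depending on
small $\lambda$ and continuous in $\CIc$ at $\lambda=0$, such that
\begin{equation}\label{eq:pois}
a_-=0\quad\text{and}\quad\sum_j\{a_{+,j},a_{-,j}\}>0\quad
\text{on $K_0$, for $\lambda=0$,}
\end{equation}
\begin{equation}\label{eq:contr}
a_+\circ\Phi_\lambda^T=b\,a_++e\,,\qquad\|b\|\leq\tfrac14\,,\qquad
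\supp e\subset Z\,.
\end{equation}
The functions $a_+\circ\Phi^t_\lambda$, $0\leq t\leq T$, are supported in a fixed
compact subset of $T^*U_1$.
\end{lem}

\begin{proof}
First let $\lambda=0$. Cover $K_0$ by finitely many small open sets $V_j$ in
which $\Gamma_\pm$ have defining functions $s_{\pm,j}$. Since $K$ is symplectic,
we can choose the signs so that $\{s_{+,j},s_{-,j}\}>0$. Take real
$\kappa_j\in\CIc(V_j)$ with $\sum\kappa_j^2=1$ in a neighbourhood
$V_0\Subset T^*U_1$ of $K_0$, and put $\varphi_\pm=(\kappa_js_{\pm,j})_j$. Then
\begin{equation}\label{eq:pois0}
\sum_j\{\varphi_{+,j},\varphi_{-,j}\}=\sum_j\kappa_j^2\{s_{+,j},s_{-,j}\}>0
\quad\text{on }K_0\,.
\end{equation}

Locally in $V_0$ we have $\varphi_\pm=s\,\omega$, where $s$ defines $\Gamma_\pm$
and $\omega$ is a smooth non-vanishing vector. By invariance of $\Gamma_\pm$,
near $K_0$ we also have $\varphi_\pm\circ\Phi^{\pm T}=s\,\omega'$ with $\omega'$
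smooth. The matrix $M_\pm=\omega'\omega^{\mathsf T}/|\omega|^2$ does not depend
on the choice of $s$, and
\[ \varphi_\pm\circ\Phi^{\pm T}=M_\pm\varphi_\pm\,. \]
Differentiating along a unit vector $v\in E^\mp$, which is transversal to
$\Gamma_\pm$, we find
\[ \|M_\pm\|=\frac{|\omega'|}{|\omega|}
=\frac{|d\varphi_\pm(d\Phi^{\pm T}v)|}{|d\varphi_\pm(v)|}\leq Ce^{-\theta T}
\quad\text{on }K_0\,, \]
with $C$ independent of $T$. Fix $T$ large, and then a neighbourhood $V$ of $K_0$,
so that $\|M_\pm\|\leq1/5$ on $V$ and $\Phi^t(\overline V)\subset V_0$ for
$|t|\leq T$.

In $\overline V$ the function $g=|\varphi_+|^2+|\varphi_-|^2+p^2$ vanishes exactly
on $K_0$. For small $r>0$ we can therefore choose $\chi\in\CIc(V;[0,1])$,
supported in $\{g\leq r\}$ and equal to $1$ on $V\cap\{g\leq r/2\}$, with
$\Phi^{-T}(\supp\chi)\subset V$. Put
\[ a_\pm=\chi\varphi_\pm\,,\qquad b=(\chi\circ\Phi^T)M_+\,,\qquad
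e=(1-\chi)\,b\,\varphi_+\,. \]
Then $a_+\circ\Phi^T=b\varphi_+=ba_++e$, and \eqref{eq:pois} follows from
\eqref{eq:pois0}. If $\rho\in\Gamma_+\cap p^{-1}(0)$ and
$\Phi^T(\rho)\in\supp\chi$, then
\[ g(\rho)=|\varphi_-(\rho)|^2\leq|\varphi_-(\Phi^T(\rho))|^2/25\leq r/25\,, \]
so $\chi=1$ near $\rho$. Thus the compact set
$\Phi^{-T}(\supp\chi)\cap\supp(1-\chi)$, which contains $\supp e$, misses
$\Gamma_+\cap p^{-1}(0)$. Let $Z\subset V$ be a compact neighbourhood of it with
the same property.

For $\lambda\neq0$ keep $\kappa_j$, $T$, $\chi$ and $a_-$, and define
$\varphi_+,M_+,a_+,b,e$ by the same formulas from $\Gamma_+(\lambda)$ and
$\Phi_\lambda^T$. By (4) they are continuous at $\lambda=0$. The bound
$\|b\|\leq1/4$ and the support conditions hold for small $\lambda$.
\end{proof}

\section{Proof of Theorem \ref{th1}}

\subsection{The energy identity}

Write $P(z)=P(\lambda)-iyQ$, where $Q=-\int_0^1\partial_zP(\lambda+isy)\,ds$.
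Then $Q=\OO(1):\DD\to\HH$, and over $X_0$ its principal symbol tends to $q$ as
$z\to0$. Since $P(\lambda)$ is self-adjoint,
\begin{equation}\label{eq:energy}
-\Im\langle\PP(z)v,v\rangle=\langle Wv,v\rangle+y\Re\langle Qv,v\rangle\,,
\qquad v\in\DD\,.
\end{equation}
For small $z$ we have $\|v\|_\DD\leq C(\|\PP(z)v\|+\|v\|)$, because
$P(z)-P(0)=\OO(|z|):\DD\to\HH$. Hence
\begin{equation}\label{eq:W}
\langle Wv,v\rangle\leq C\big(\|\PP(z)v\|+|y|\,\|v\|\big)\|v\|\,.
\end{equation}

\begin{lem}\label{l:mass}
Suppose that $h\to0$, $z\to0$, $\|u\|=1$ and $\PP(z)u=o(1)$. If
$\chi\in\CIc(T^*X_0;\RR)$ equals $1$ near $\Sigma$, then $\Op(\chi)u=u+o(1)$.
Every defect measure of $u$ is a probability measure supported in $\Sigma$.
\end{lem}

\begin{proof}
Take $\kappa\in\CIc(X_0;[0,1])$ equal to $1$ on $U_2$. By \eqref{eq:W},
$\|u-\kappa u\|^2\leq\langle Wu,u\rangle\to0$. On the support of $\kappa-\chi$ we
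have $|p_z-iW|\geq\langle\xi\rangle^2/C$ for small $z$. Quantizing
$(\kappa-\chi)/(p_z-iW)$ gives a bounded operator $B$ with
$\kappa-\Op(\chi)=B\PP(z)+\OO(h)$. This proves the first claim. It follows that
$\int\chi\,d\mu=1$ for all such $\chi$, which is the second.
\end{proof}

\subsection{Estimates for $\Im z>0$}\label{ep}

We claim that, for small $h$ and $|z|$,
\begin{equation}\label{eq:up}
y\|u\|\leq C\|\PP(z)u\|\,,\qquad y>0\,.
\end{equation}
Otherwise there is a sequence as in Lemma \ref{l:mass} with $y>0$,
$\PP(z)u=o(y)$, and with a defect measure $\mu$. Since $Qu=\OO(1)$,
\[ \langle Qu,u\rangle=\langle\Op(\chi)Qu,u\rangle+o(1)\longrightarrow
\int q\,d\mu>0\,. \]
But \eqref{eq:energy} and $W\geq0$ give $\Re\langle Qu,u\rangle\leq o(1)$. This
proves \eqref{eq:up}.

The same argument applies to $\PP(z)^*=P(\bar z)+iW$, whose quadratic form is the
complex conjugate of that of $\PP(z)$. So $\PP(z)$ is invertible for $y>0$, and
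the first bound in \eqref{eq:th1} holds.

\subsection{Estimates for $|\Im z|<\nu h$}\label{en}

We claim that there is $\nu>0$ such that
\begin{equation}\label{eq:strip}
\nu h^2\|u\|\leq\|\PP(z)u\|\qquad\text{for }\ h<\nu\,,\ \ |\lambda|<\nu\,,\ \
|y|<\nu h\,.
\end{equation}
Otherwise there is a sequence with
\[ h\to0\,,\quad\lambda\to0\,,\quad y=o(h)\,,\quad\|u\|=1\,,\quad
\PP(z)u=o(h^2)\,, \]
and with a defect measure $\mu$, which is a probability measure on $\Sigma$ by
Lemma \ref{l:mass}. We have $Qu=\OO(1)$ and
\begin{equation}\label{eq:eqn}
P(\lambda)u=iWu+iyQu+o(h^2)\,.
\end{equation}
Let $A_\pm=\Op(a_\pm):\HH\to\HH^m$, with $a_\pm$ from Lemma \ref{l:dyn}.

\medskip\noindent
{\bf Step 1: $\mu$ is supported in $K_0$, and $A_-u=o(1)$.}
Let $A=\Op(a)$, where $a\in\CIc(T^*X_0;\RR)$. Then
$\PP(z)Au=A\PP(z)u+[\PP(z),A]u=\OO(h)$. Applying \eqref{eq:W} to $u$ and to $Au$
gives
\[ |\langle Wu,Au\rangle|^2\leq\langle Wu,u\rangle\,\langle WAu,Au\rangle
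=o(h)\cdot\OO(h)\,. \]
By \eqref{eq:eqn} it follows that $\langle P(\lambda)u,Au\rangle=o(h)$, and so
\[ \int H_pa\,d\mu=\lim\frac ih\langle[P(\lambda),A]u,u\rangle
=\lim\frac2h\Im\langle P(\lambda)u,Au\rangle=0\,. \]
Thus $\mu$ is invariant under $\Phi^t$. Its support is an invariant subset of the
compact set $\Sigma$, so it consists of trapped points and lies in $K_0$. By
\eqref{eq:pois}, $\|A_-u\|^2\to\int|a_-|^2\,d\mu=0$.

\medskip\noindent
{\bf Step 2: $A_+u=\OO(h)$.}
For $0\leq t\leq T$ put $A_t=\Op(a_+\circ\Phi_\lambda^t)$ and $v_t=A_tu$. Then
$\partial_tA_t=\frac ih[P(\lambda),A_t]+\OO(h)$, that is,
\begin{equation}\label{eq:ode}
\partial_tv_t=\tfrac ihP(\lambda)v_t-\tfrac ihA_tP(\lambda)u+\OO(h)\,.
\end{equation}
The symbol of $A_t$ is supported over $U_1$, so $A_tW=\OO(h^\infty)$. Also
$A_tQ=\Op(\tilde q)A_t+\OO(h)$, where $\tilde q$ is a compactly supported cut-off
of the symbol of $Q$. Hence \eqref{eq:eqn} gives
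\[ h^{-1}\|A_tP(\lambda)u\|\leq o(1)\|v_t\|+Ch\,. \]
The first term on the right of \eqref{eq:ode} does not contribute to
$\Re\langle\partial_tv_t,v_t\rangle$. Therefore
$\big|\partial_t\|v_t\|\big|\leq o(1)\|v_t\|+Ch$, uniformly in $t$, and Gronwall's
inequality gives, for small $h$,
\[ \|A_+u\|=\|v_0\|\leq2\|v_T\|+Ch\,. \]
On the other hand, by \eqref{eq:contr}, \eqref{eq:calc} and Proposition
\ref{p:prop},
\[ \|v_T\|\leq\|\Op(b)A_+u\|+\|\Op(e)u\|+Ch\leq\tfrac13\|A_+u\|+Ch\,. \]
Together these give $\|A_+u\|\leq Ch$.

\medskip\noindent
{\bf Step 3: Heisenberg's inequality.}
The components of $A_\pm$ are self-adjoint. By \eqref{eq:pois} and the first two
steps,
\[ 0<\int\sum_j\{a_{+,j},a_{-,j}\}\,d\mu
=\lim\frac ih\sum_j\langle[A_{+,j},A_{-,j}]u,u\rangle
\leq\limsup\frac2h\|A_+u\|\,\|A_-u\|=0\,, \]
where the symbols in the integral are taken at $\lambda=0$. This contradiction
proves \eqref{eq:strip}.

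\subsection{Invertibility and estimates on the real axis}\label{ere}

Put $\nu_0=\nu/2$ and take $\delta_0$ small. By \eqref{eq:up} and
\eqref{eq:strip}, we have $\|u\|_\DD\leq Ch^{-2}\|\PP(z)u\|$ in the connected set
\[ \Omega=\{|z|<2\delta_0\,,\ \Im z>-2\nu_0h\}\,. \]
By Neumann series, the set of $z\in\Omega$ for which $\PP(z):\DD\to\HH$ is
invertible is therefore both open and closed in $\Omega$. It is not empty, by
\S\ref{ep}. So $\PP(z)^{-1}$ exists and is holomorphic in $\Omega$, and the last
bound in \eqref{eq:th1} holds there.

Finally, let $|\lambda|<\delta_0$ and $L=\log(1/h)$. Consider
\[ F(w)=e^{-Lw^2-3iLw}\,\PP(\lambda+\nu_0hw)^{-1}\,,\qquad
|\Re w|\leq2\,,\quad-1\leq\Im w\leq1/L\,. \]
For $w=s+i\eta$ the exponential factor has modulus $e^{L(\eta^2+3\eta-s^2)}$. On
the bottom and the vertical sides of the rectangle this is $\OO(h^2)$, so
$F=\OO(1)$ there. On the top side it is at most $e^4$, so $F=\OO(L/h)$ by
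\eqref{eq:up}. The maximum principle gives
\[ \|\PP(\lambda)^{-1}\|=\|F(0)\|\leq Ch^{-1}\log(1/h)\,. \]
This completes the proof of Theorem \ref{th1}. \qed

\medskip\noindent
{\bf Remark.} Hypothesis (4) served only to provide the symbols of Step 2 for
$\lambda\neq0$. If $\lambda=\OO(h)$ then $[P(\lambda)-P(0),A_t]=\OO(h^2)$, so
\eqref{eq:ode} holds with the symbols and the flow of $\lambda=0$. The rectangle
above has size $\OO(h)$ in $z$. Hence (1)--(3) alone give \eqref{eq:th1} for
$|\Re z|\leq C_0h$, for any fixed $C_0$.

\end{document}
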